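\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\pk}{pk}
\DeclareMathOperator{\lpk}{lpk}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\udr}{udr}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\wt}{wt}
\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\Up}{\mathsf{U}}
\newcommand{\Dn}{\mathsf{D}}
\newcommand{\Sn}{\mathfrak{S}_n}

\title{A short proof of the plethystic formulas\\ for permutation enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gessel and Zhuang gave plethystic formulas for counting a set of permutations
by peaks and descents, by left peaks and descents, and by up-down runs, valid
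whenever the set has a symmetric quasisymmetric generating function. We derive
all three from one lemma, which describes how an explicit linear functional on
quasisymmetric functions behaves when a new variable is placed in front of the
others. The lemma is an induction with four one-line cases. No scalar products,
ribbon Schur functions, noncommutative symmetric functions, or $P$-partitions
are needed.
\end{abstract}

\noindent{\small\textbf{Keywords:} permutation statistics, descents, peaks,
up-down runs, quasisymmetric functions, plethysm}

\tableofcontents

\section{Introduction}

Write $\Sn$ for the set of permutations $\pi=\pi(1)\cdots\pi(n)$ of
$\{1,\dots,n\}$. A position $i<n$ with $\pi(i)>\pi(i+1)$ is a \emph{descent},
and $\des(\pi)$ counts these positions. The \emph{Eulerian polynomials}
$A_n(t)$, which count permutations by descents, and their type B analogues
$B_n(t)$ can be defined by
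\begin{equation}\label{e-euler}
\frac{A_n(t)}{(1-t)^{n+1}}=\sum_{k=0}^\infty k^nt^k
\qquad\text{and}\qquad
\frac{B_n(t)}{(1-t)^{n+1}}=\sum_{k=0}^\infty (2k+1)^nt^k.
\end{equation}

A position $i$ with $1<i<n$ is a \emph{peak} if $\pi(i-1)<\pi(i)>\pi(i+1)$ and
a \emph{valley} if $\pi(i-1)>\pi(i)<\pi(i+1)$. The \emph{left peaks} are the
peaks, together with $1$ if $1$ is a descent. The \emph{up-down runs} are the
maximal monotone consecutive subsequences, together with the single letter
$\pi(1)$ if $1$ is a descent. These four kinds of objects are counted by $\pk$,
$\val$, $\lpk$, and $\udr$. For instance, $\pi=5247613$ has descents $1,4,5$,
peak $4$, valleys $2,6$, left peaks $1,4$, and up-down runs $5$, $52$, $247$,
$761$, $13$.

The descent sets of the permutations in a set $\Pi\subseteq\Sn$ are recorded by
its quasisymmetric generating function $Q(\Pi)$. This is a symmetric function
in many cases of interest, including every conjugacy class \cite{GR}. Assuming
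only that $Q(\Pi)$ is symmetric, Gessel and Zhuang
\cite[Theorems 3.1, 3.4, and 3.7]{GZ20} expressed the distributions of
$(\pk,\des)$, $(\lpk,\des)$, and $\udr$ over $\Pi$ through plethystic
substitutions in $Q(\Pi)$ and through the polynomials in \eqref{e-euler}. Their
formulas extend identities of Stembridge \cite{Stembridge}, Petersen
\cite{Petersen}, and Zhuang \cite{Zhuang}, and Tripathi \cite{Tripathi} has
recently applied them to shelf shuffling.

The proof in \cite{GZ20} evaluates certain scalar products in several ways. It
relies on three ribbon expansions imported from the theory of noncommutative
symmetric functions \cite[Lemmas 4.1 and 4.6, Corollary 4.12]{Zhuang}, on
Gessel's interpretation of scalar products with ribbons
\cite[Corollary 4]{Gessel}, on three power sum expansions, and on lemmas
relating plethysm to the scalar product. The sequel \cite{GZ24} uses the same
tools.

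Our purpose is to prove these theorems in full without any of those tools. The
left side of the $(\pk,\des)$ formula is the value at $Q(\Pi)$ of an explicit
linear functional $\Phi$, with parameters $y$ and $t$, defined on all
quasisymmetric functions. We check directly that
\begin{equation}\label{e-idea}
\Phi\bigl(f(-y,x_1,x_2,\dots)\bigr)
=f(-y,0,0,\dots)+t\,\Phi\bigl(f(1,x_1,x_2,\dots)\bigr).
\end{equation}
If $f$ is symmetric, then prepending a variable just adds a constant to each
power sum, and iterating \eqref{e-idea} produces the plethystic formula. The
formula for left peaks comes out of the same check, and the one for up-down runs
follows by adding the other two.

Several ingredients have appeared before. Up to a variable marking the degree,
$\Phi$ is the map by which Gessel and Zhuang \cite[Theorem 5.9]{GZ18} describe
the shuffle algebra of $(\pk,\des)$. Equation \eqref{e-idea} is a transposed
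form of the geometric series identity satisfied by the generating function that
is expanded in \cite[Lemma 4.1]{Zhuang}. Weighting a permutation by its peaks,
valleys, double ascents, and double descents goes back at least to Carlitz and
Scoville \cite{CS}. Weights closely related to ours arise from signed alphabets,
in superization \cite{HHLRU,NT} and in enriched $P$-partitions
\cite{Stembridge,Petersen,GV}, and also in the $\omega$-transformation of
$\mathbf{ab}$-words \cite{DMS,HSV}. Fulman and Petersen \cite{FP} treat the case
of left peaks and cycle type by $P$-partitions. What we add is the proof through
\eqref{e-idea}, which we have not seen elsewhere. The only outside results it
uses are two textbook facts: the power sums freely generate the symmetric
functions, and the fundamental quasisymmetric functions form a basis.

Section \ref{s-prelim} sets up notation and defines $\Phi$. Section \ref{s-main}
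states and proves the formulas, including their refinements by an extra
statistic. Section \ref{s-concl} explains what remains true without symmetry.

\section{Preliminaries}\label{s-prelim}

\subsection{Symmetric functions and plethysm}

We take scalars in $\mathbb{Q}[y]$. The algebra $\Lambda$ of symmetric functions
in $x_1,x_2,\dots$ is the polynomial ring in the power sums
$p_m=x_1^m+x_2^m+\cdots$, $m\ge1$ \cite[Corollary 7.7.2]{Stanley}. For a
partition $\lambda$ with $l(\lambda)$ parts, of which $o(\lambda)$ are odd, put
$p_\lambda=p_{\lambda_1}\cdots p_{\lambda_{l(\lambda)}}$. Call $\lambda$
\emph{odd} if $o(\lambda)=l(\lambda)$.

Two plethystic substitutions occur in the theorems. They are the algebra
homomorphisms $f\mapsto f[X+1]$ and $\Theta_{y,k}$ on $\Lambda$ determined by
\[
p_m[X+1]=p_m+1\qquad\text{and}\qquad \Theta_{y,k}(p_m)=k\bigl(1-(-y)^m\bigr).
\]
In the notation of \cite{GZ20}, $\Theta_{y,k}(f)$ is $f[k(1-\alpha)]$ evaluated
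at $\alpha=-y$. Putting $y=1$ or $y=0$ gives $\Theta_{1,k}$ or $\Theta_{0,k}$.

For a power series $f$ of bounded degree in $x_1,x_2,\dots$ and a scalar $r$,
let
\[
\sigma_rf\coloneqq f(r,x_1,x_2,\dots)\qquad\text{and}\qquad
\varepsilon(f)\coloneqq f(0,0,\dots).
\]
On $\Lambda$, these are the homomorphisms $p_m\mapsto p_m+r^m$ and
$p_m\mapsto0$. In particular, $\sigma_1f=f[X+1]$ for $f\in\Lambda$.

\subsection{Descent words and quasisymmetric generating functions}

Let $\mathcal{W}$ consist of the words in the letters $\Up$ and $\Dn$ that do
not end in $\Dn$, including the empty word. The \emph{descent word} of
$\pi\in\Sn$ is $w(\pi)=w_1\cdots w_n\in\mathcal{W}$, where $w_j=\Dn$ exactly
when $j$ is a descent. For $w=w_1\cdots w_n\in\mathcal{W}$ and
$\Pi\subseteq\Sn$, set
\[
F_w\coloneqq\sum_{\substack{1\le i_1\le\cdots\le i_n\\
i_j<i_{j+1}\text{ if }w_j=\Dn}}x_{i_1}\cdots x_{i_n}
\qquad\text{and}\qquad
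Q(\Pi)\coloneqq\sum_{\pi\in\Pi}F_{w(\pi)}.
\]
The empty word gives $F_\emptyset=1$. The $F_w$ are the fundamental
quasisymmetric functions. They form a basis of the algebra $\QSym$ of
quasisymmetric functions, which contains $\Lambda$
\cite[Proposition 7.19.1]{Stanley}.

To compute $\sigma_r$ of a basis element, allow the index $0$ in the defining
sum, with $x_0=r$, and separate the terms with $i_1>0$ from those with $i_1=0$.
In the latter terms, $i_2$ may also be $0$ if the first letter is $\Up$, but not
if it is $\Dn$. Hence
\begin{equation}\label{e-prepend}
\sigma_rF_{\Up w}=F_{\Up w}+r\,\sigma_rF_w
\qquad\text{and}\qquad
\sigma_rF_{\Dn w}=F_{\Dn w}+rF_w,
\end{equation}
where $w\in\mathcal{W}$, and $w$ is nonempty in the second equation. By
induction, $\sigma_r$ maps $\QSym$ into itself.

\subsection{Weights of descent words}

Assign weights to the four two-letter words as follows:
\[
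\Up\Dn\mapsto 1+y,\qquad \Dn\Up\mapsto(1+y)t,\qquad
\Dn\Dn\mapsto y+t,\qquad \Up\Up\mapsto 1+yt.
\]
Let $\wt(w_0w_1\cdots w_n)$ be the product of the weights of the $n$ factors
$w_{j-1}w_j$, divided by $(1-t)^{n+1}$. Define $\mathbb{Q}[y]$-linear maps
$\Phi,\Psi\colon\QSym\to\mathbb{Q}[y][[t]]$ by
\[
\Phi(F_w)\coloneqq\wt(\Dn w)\qquad\text{and}\qquad
\Psi(F_w)\coloneqq\wt(\Up w).
\]
Thus $\Phi(1)=\Psi(1)=1/(1-t)$, and splitting off the first factor gives
\begin{equation}\label{e-first}
\begin{aligned}
\Phi(F_{\Up w})&=\frac{(1+y)t}{1-t}\,\Psi(F_w),&\qquad
\Psi(F_{\Up w})&=\frac{1+yt}{1-t}\,\Psi(F_w),\\
\Phi(F_{\Dn w})&=\frac{y+t}{1-t}\,\Phi(F_w),&
\Psi(F_{\Dn w})&=\frac{1+y}{1-t}\,\Phi(F_w).
\end{aligned}
\end{equation}

These maps count permutations by the statistics we want. For
$\Pi\subseteq\Sn$, let
\begin{gather*}
P^{(\pk,\des)}(\Pi;y,t)\coloneqq\sum_{\pi\in\Pi}y^{\pk(\pi)+1}t^{\des(\pi)+1},
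\qquad
P^{(\lpk,\des)}(\Pi;y,t)\coloneqq\sum_{\pi\in\Pi}y^{\lpk(\pi)}t^{\des(\pi)},\\
Y\coloneqq\frac{(1+y)^2t}{(y+t)(1+yt)},\qquad T\coloneqq\frac{y+t}{1+yt}.
\end{gather*}

\begin{lem}\label{l-count}
For every $\Pi\subseteq\Sn$, with $n\ge1$ in \textup{(a)}, we have
\begin{align*}
\Phi(Q(\Pi))&=\frac{1}{1+y}\left(\frac{1+yt}{1-t}\right)^{n+1}
P^{(\pk,\des)}(\Pi;Y,T),\tag{a}\\
\Psi(Q(\Pi))&=\frac{(1+yt)^n}{(1-t)^{n+1}}\,P^{(\lpk,\des)}(\Pi;Y,T).\tag{b}
\end{align*}
\end{lem}

\begin{proof}
Let $\pi\in\Pi$ and $w=w(\pi)$. The factors of $\Dn w$ and $\Up w$ occur with
the following multiplicities:
\[
\begin{array}{c|cccc}
 &\Up\Dn&\Dn\Up&\Dn\Dn&\Up\Up\\ \hline
\Dn w&\pk&\pk+1&\des-\pk&n-1-\pk-\des\\
\Up w&\lpk&\lpk&\des-\lpk&n-\lpk-\des
\end{array}
\]
The first column restates the definitions of $\pk$ and $\lpk$. The second holds
because $\Up\Dn$ and $\Dn\Up$ alternate and both words end in $\Up$, the third
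because each $\Dn$ begins a factor, and the fourth because there are $n$ factors
in all. Now multiply the weights and sum over $\pi$.
\end{proof}

\section{The plethystic formulas}\label{s-main}

In the three theorems below, $\Pi\subseteq\Sn$ is any set for which $Q(\Pi)$ is
symmetric. Write
\[
Q(\Pi)=q(p_1,p_2,\dots)=\sum_{\lambda\vdash n}c_\lambda p_\lambda,
\]
and define $a_k$, $b_k$, and $d_k$ to be the coefficients of $v^k$ in
$q(v,0,v,0,\dots)$, $q(v,v,v,\dots)$, and $q(v,1,v,1,\dots)$, respectively.
Equivalently,
\begin{equation}\label{e-abd}
a_k=\sum_{\substack{\lambda\text{ odd}\\ l(\lambda)=k}}c_\lambda,\qquad
b_k=\sum_{l(\lambda)=k}c_\lambda,\qquad
d_k=\sum_{o(\lambda)=k}c_\lambda.
\end{equation}

\subsection{The formula for peaks and descents}

Let $P^{\pk}(\Pi;t)\coloneqq\sum_{\pi\in\Pi}t^{\pk(\pi)+1}$ and
$A(\Pi;t)\coloneqq\sum_{\pi\in\Pi}t^{\des(\pi)+1}$.

\begin{thm}[{\cite[Theorem 3.1]{GZ20}}]\label{t-pk}
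For $n\ge1$, we have
\begin{multline*}
\frac{1}{1+y}\left(\frac{1+yt}{1-t}\right)^{n+1}P^{(\pk,\des)}(\Pi;Y,T)
=\sum_{k=0}^\infty\Theta_{y,k}(Q(\Pi))t^k\\
=\sum_{\lambda\vdash n}c_\lambda\frac{A_{l(\lambda)}(t)}{(1-t)^{l(\lambda)+1}}
\prod_{i=1}^{l(\lambda)}\bigl(1-(-y)^{\lambda_i}\bigr),\tag{a}
\end{multline*}
\begin{multline*}
\frac12\left(\frac{1+t}{1-t}\right)^{n+1}
P^{\pk}\left(\Pi;\frac{4t}{(1+t)^2}\right)
=\sum_{k=0}^\infty\Theta_{1,k}(Q(\Pi))t^k\\
=\sum_{\substack{\lambda\vdash n\\ \textup{odd}}}c_\lambda2^{l(\lambda)}
\frac{A_{l(\lambda)}(t)}{(1-t)^{l(\lambda)+1}}
=\sum_{k=1}^na_k2^k\frac{A_k(t)}{(1-t)^{k+1}},\tag{b}
\end{multline*}
and
\begin{equation*}
\frac{A(\Pi;t)}{(1-t)^{n+1}}=\sum_{k=0}^\infty\Theta_{0,k}(Q(\Pi))t^k
=\sum_{\lambda\vdash n}c_\lambda\frac{A_{l(\lambda)}(t)}{(1-t)^{l(\lambda)+1}}
=\sum_{k=1}^nb_k\frac{A_k(t)}{(1-t)^{k+1}}.\tag{c}
\end{equation*}
\end{thm}

Everything rests on the next lemma, whose two parts together give
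\eqref{e-idea}.

\begin{lem}\label{l-key}
For all $f\in\QSym$,
\[
\textup{(a)}\quad\Phi(\sigma_1f)=\Psi(f)\qquad\text{and}\qquad
\textup{(b)}\quad(\Phi-\varepsilon)(\sigma_{-y}f)=t\,\Psi(f).
\]
\end{lem}

\begin{proof}
By linearity we may take $f$ to be a basis element, and we induct on its degree.
Both claims hold for $f=1$, since $\Phi(1)=\Psi(1)=1/(1-t)$. Otherwise $f$ is
$F_{\Up w}$, or $F_{\Dn w}$ with $w$ nonempty. In each line below, the first
equality is \eqref{e-prepend}, combined with the induction hypothesis when the
first letter is $\Up$, and the other two equalities are \eqref{e-first}. For
(a),
\begin{alignat*}{3}
\Phi(\sigma_1F_{\Up w})&=\Phi(F_{\Up w})+\Psi(F_w)
&&=\Bigl(\frac{(1+y)t}{1-t}+1\Bigr)\Psi(F_w)&&=\Psi(F_{\Up w}),\\
\Phi(\sigma_1F_{\Dn w})&=\Phi(F_{\Dn w})+\Phi(F_w)
&&=\Bigl(\frac{y+t}{1-t}+1\Bigr)\Phi(F_w)&&=\Psi(F_{\Dn w}).
\end{alignat*}
For (b), since $\varepsilon$ vanishes on basis elements of positive degree,
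\begin{alignat*}{3}
(\Phi-\varepsilon)(\sigma_{-y}F_{\Up w})&=\Phi(F_{\Up w})-yt\,\Psi(F_w)
&&=\Bigl(\frac{(1+y)t}{1-t}-yt\Bigr)\Psi(F_w)&&=t\,\Psi(F_{\Up w}),\\
(\Phi-\varepsilon)(\sigma_{-y}F_{\Dn w})&=\Phi(F_{\Dn w})-y\,\Phi(F_w)
&&=\Bigl(\frac{y+t}{1-t}-y\Bigr)\Phi(F_w)&&=t\,\Psi(F_{\Dn w}).
\end{alignat*}
This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-pk}]
On $\Lambda$, the map $\sigma_{-y}$ has the inverse $p_m\mapsto p_m-(-y)^m$, so
$\tau\coloneqq\sigma_1\sigma_{-y}^{-1}$ is the homomorphism
$p_m\mapsto p_m+1-(-y)^m$. Therefore $\varepsilon\tau^k=\Theta_{y,k}$. For
$f\in\Lambda$, Lemma \ref{l-key} applied to $\sigma_{-y}^{-1}f$ says that
\[
\Phi(f)=\varepsilon(f)+t\,\Phi(\tau f).
\]
Iterating, we get
$\Phi(f)=\sum_{k<N}\varepsilon(\tau^kf)t^k+t^N\Phi(\tau^Nf)$ for every $N$. The
last term is divisible by $t^N$ in $\mathbb{Q}[y][[t]]$, so
\begin{equation}\label{e-main}
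\Phi(f)=\sum_{k=0}^\infty\Theta_{y,k}(f)\,t^k\qquad\text{for all }f\in\Lambda.
\end{equation}
With Lemma \ref{l-count} (a), this is the first equality in (a). The second
follows from \eqref{e-euler}, because
$\Theta_{y,k}(p_\lambda)=k^{l(\lambda)}\prod_i(1-(-y)^{\lambda_i})$.

At $y=1$ we have $(Y,T)=(4t/(1+t)^2,1)$, and the product over $i$ is
$2^{l(\lambda)}$ if $\lambda$ is odd and $0$ otherwise. At $y=0$ we have
$(Y,T)=(1,t)$, and the product is $1$. Collecting terms by \eqref{e-abd} gives
(b) and (c).
\end{proof}

\subsection{The formula for left peaks and descents}

Let $P^{\lpk}(\Pi;t)\coloneqq\sum_{\pi\in\Pi}t^{\lpk(\pi)}$.

\begin{thm}[{\cite[Theorem 3.4]{GZ20}}]\label{t-lpk}
For $n\ge0$, we have
\begin{equation*}
\frac{(1+yt)^n}{(1-t)^{n+1}}\,P^{(\lpk,\des)}(\Pi;Y,T)
=\sum_{k=0}^\infty\Theta_{y,k}(Q(\Pi)[X+1])t^k\tag{a}
\end{equation*}
and
\begin{multline*}
\frac{(1+t)^n}{(1-t)^{n+1}}\,P^{\lpk}\left(\Pi;\frac{4t}{(1+t)^2}\right)
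=\sum_{k=0}^\infty\Theta_{1,k}(Q(\Pi)[X+1])t^k\\
=\sum_{\lambda\vdash n}c_\lambda\frac{B_{o(\lambda)}(t)}{(1-t)^{o(\lambda)+1}}
=\sum_{k=0}^nd_k\frac{B_k(t)}{(1-t)^{k+1}}.\tag{b}
\end{multline*}
\end{thm}

\begin{proof}
By Lemmas \ref{l-count} (b) and \ref{l-key} (a), the left side of (a) is
$\Phi(Q(\Pi)[X+1])$, and \eqref{e-main} turns this into the right side. For (b),
put $y=1$. Since $\Theta_{1,k}(p_m+1)$ is $2k+1$ for odd $m$ and $1$ for even
$m$, we have $\Theta_{1,k}(p_\lambda[X+1])=(2k+1)^{o(\lambda)}$. Now use
\eqref{e-euler} and \eqref{e-abd}.
\end{proof}

\subsection{The formula for up-down runs}

Let $P^{\udr}(\Pi;t)\coloneqq\sum_{\pi\in\Pi}t^{\udr(\pi)}$.

\begin{thm}[{\cite[Theorem 3.7]{GZ20}}]\label{t-udr}
For $n\ge1$, we have
\begin{align*}
&\frac{(1+t^2)^n}{2(1-t)^2(1-t^2)^{n-1}}\,
P^{\udr}\left(\Pi;\frac{2t}{1+t^2}\right)\\
&\qquad=\sum_{k=0}^\infty\Theta_{1,k}(Q(\Pi))t^{2k}
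+\sum_{k=0}^\infty\Theta_{1,k}(Q(\Pi)[X+1])t^{2k+1}\\
&\qquad=\sum_{\substack{\lambda\vdash n\\ \textup{odd}}}c_\lambda2^{l(\lambda)}
\frac{A_{l(\lambda)}(t^2)}{(1-t^2)^{l(\lambda)+1}}
+t\sum_{\lambda\vdash n}c_\lambda
\frac{B_{o(\lambda)}(t^2)}{(1-t^2)^{o(\lambda)+1}}\\
&\qquad=\sum_{k=1}^na_k2^k\frac{A_k(t^2)}{(1-t^2)^{k+1}}
+t\sum_{k=0}^nd_k\frac{B_k(t^2)}{(1-t^2)^{k+1}}.
\end{align*}
\end{thm}

We reduce this to the previous two theorems, following a remark made after
\cite[Lemma 2.8]{GZ20}. The reduction needs two known facts, which we prove for
completeness; for the second, compare \cite[Lemma 2.1]{Zhuang}.

\begin{lem}\label{l-val}
Let $n\ge1$.
\begin{enumerate}
\item[\textup{(a)}] If $Q(\Pi)$ is symmetric, then $\pk$ and $\val$ have the
same distribution over $\Pi$.
\item[\textup{(b)}] For every $\pi\in\Sn$, we have
$\{2\val(\pi)+1,\,2\lpk(\pi)\}=\{\udr(\pi),\,\udr(\pi)-1\}$.
\end{enumerate}
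\end{lem}

\begin{proof}
Write $w(\pi)=u\Up$. Peaks and valleys correspond to the factors $\Up\Dn$ and
$\Dn\Up$ of $u$, so they are interchanged when $u$ is replaced by its reversal
$\tilde u$. The definition of $F_w$ shows that
$F_{u\Up}(x_n,\dots,x_1)=F_{\tilde u\Up}(x_1,\dots,x_n)$. A quasisymmetric
function of degree $n$ is determined by its restriction to $n$ variables. So if
$Q(\Pi)$ is symmetric, then $F_{u\Up}$ and $F_{\tilde u\Up}$ have equal
coefficients in it, which proves (a).

For (b), the word $\Up u$ has $\udr(\pi)$ maximal blocks of equal letters. The
boundaries between blocks are alternately left peaks and valleys, starting with
a left peak. Thus $\udr=\lpk+\val+1$, and $\lpk$ is either $\val$ or $\val+1$.
In both cases (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-udr}]
Put $s=2t/(1+t^2)$ and $C=t(1+t^2)^n/(1-t^2)^{n+1}$. Replace $t$ by $t^2$ in
Theorems \ref{t-pk} (b) and \ref{t-lpk} (b), multiply the second by $t$, and
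add. This shows that each of the last three expressions in the theorem equals
\[
C\sum_{\pi\in\Pi}\bigl(s^{2\pk(\pi)+1}+s^{2\lpk(\pi)}\bigr).
\]
By Lemma \ref{l-val} (a) we may replace $\pk$ by $\val$ here, and then Lemma
\ref{l-val} (b) gives $C(1+s^{-1})P^{\udr}(\Pi;s)$. This is the first
expression, since $1+s^{-1}=(1+t)^2/(2t)$.
\end{proof}

Finally, we obtain the refined formulas of
\cite[Theorems 3.3, 3.6, and 3.8]{GZ20}.

\begin{cor}
Let $\Pi\subseteq\Sn$, let $\st$ be an integer-valued statistic, and suppose
that $Q^{\st}(\Pi)\coloneqq\sum_{\pi\in\Pi}z^{\st(\pi)}F_{w(\pi)}$ is symmetric
in $x_1,x_2,\dots$. Then Theorems \ref{t-pk}, \ref{t-lpk}, and \ref{t-udr} hold
with $Q^{\st}(\Pi)$ in place of $Q(\Pi)$, where $z$ is treated as a scalar and
the term for $\pi$ in each counting polynomial is multiplied by $z^{\st(\pi)}$.
\end{cor}

\begin{proof}
The coefficient of $z^j$ in $Q^{\st}(\Pi)$ is $Q(\Pi_j)$, where
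$\Pi_j=\{\pi\in\Pi:\st(\pi)=j\}$. So each $Q(\Pi_j)$ is symmetric. Apply the
theorems to $\Pi_j$, multiply by $z^j$, and sum over $j$.
\end{proof}

\section{Conclusion}\label{s-concl}

We have proved all the theorems of \cite[Section 3]{GZ20}, on which that paper's
results about cyclic permutations, involutions, derangements, and cycle type are
based.

The proof also shows how little symmetry is needed for peaks and left peaks. By
\eqref{e-prepend}, the map $\sigma_r-\mathrm{id}$ lowers degree, so $\sigma_r$
is invertible on all of $\QSym$. Hence $\tau=\sigma_1\sigma_{-y}^{-1}$ is
defined there, and the same iteration gives
\[
\Phi(f)=\sum_{k=0}^\infty\varepsilon(\tau^kf)\,t^k
\qquad\text{and}\qquad
\Psi(f)=\sum_{k=0}^\infty\varepsilon(\tau^k\sigma_1f)\,t^k
\]
for every $f\in\QSym$. With Lemma \ref{l-count}, these are formulas for the
distributions of $(\pk,\des)$ and $(\lpk,\des)$ over an arbitrary set of
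permutations; symmetry serves only to identify $\varepsilon\tau^k$ with a
plethystic substitution. Since $\varepsilon$, $\sigma_1$, and $\tau$ are algebra
homomorphisms, it also follows that $\Phi$ and $\Psi$ carry products to
coefficientwise products of series in $t$. This is the property behind the
shuffle-compatibility of $(\pk,\des)$ and $(\lpk,\des)$, which was established
in \cite[Section 5]{GZ18} by means of noncommutative symmetric functions.

\end{document}
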